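\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\ve{\varepsilon}
\newcommand\ff{\varphi}
\newcommand\one{\mathbf 1}
\newcommand\R{\mathcal R}
\newcommand\ann{\mathsf a}
\newcommand\ngl{\mathrm{negl}}

\begin{document}
\title[The optimal weight in the Maynard--Tao sieve]{On the optimal weight function in the Maynard--Tao sieve and in its enlarged variant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farkas, Pintz and R\'ev\'esz solved the extremal problem for the one-variable weights of Goldston, Pintz and Y\i ld\i r\i m. We treat the wider class of Maynard--Tao weights. For every $k$ the supremum $M_k$ is attained by a function which is unique up to a constant factor, positive and real analytic; this proves a conjecture of Polymath. We show that $0<M_k-M_{k-1}<1/k$, and that
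$M_k=\log k-\lambda+(\kappa+o(1))/\log k$ with constants $\lambda$ and $\kappa>0$. Finally we determine the effect of Polymath's $\ve$-enlargement of the simplex: uniformly for $\ve=k^{\theta-1}$, $0\le\theta<1$, we have
$M_{k,\ve}=M_k+(1-2\theta^2+o(1))\,\ve\log k$. The largest possible gain is therefore $k^{1/\sqrt2-1+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The extremal problem of Maynard and Polymath}
For $t\in[0,\infty)^k$ let $|t|:=t_1+\dots+t_k$, and let $t^{(i)}$ be $t$ with its $i$th coordinate deleted. Put $\R_k(\beta):=\{t:|t|\le\beta\}$. For $0<\alpha\le\beta$ define
\begin{equation}\label{Edef}
E_k(\alpha,\beta):=\sup_F\ \sum_{i=1}^k\int_{|t^{(i)}|\le\alpha}\Bigl(\int_0^\infty F(t)\,dt_i\Bigr)^2dt^{(i)}\bigg/\int F(t)^2\,dt,
\end{equation}
where $F$ runs over the nonzero square-integrable functions supported in $\R_k(\beta)$. The efficiency of the sieve of Maynard \cite{May} and Tao, and that of its enlarged variant due to Polymath \cite{Pol}, are measured by
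\[
M_k:=E_k(1,1)\qquad\text{and}\qquad M_{k,\ve}:=E_k(1-\ve,1+\ve)\quad(0\le\ve<1).
\]
If $M_{k,\ve}>4m$, then every admissible $k$-tuple has infinitely many translates containing $m+1$ primes, see \cite{Pol}.

The weights of Goldston, Pintz and Y\i ld\i r\i m correspond to functions $F$ of $|t|$ alone. For these, with $\alpha=\beta=1$, the supremum is $kS(k)$, where $S(k)$ is the extremal quantity of Soundararajan. Farkas, Pintz and R\'ev\'esz \cite{FPR} proved that this restricted problem has an essentially unique maximizer, a transformed Bessel function, and that
\[
S(k)=\frac{4(k-1)}{j_{k-2}^2}=\frac4{k+2ck^{1/3}+O(1)},\qquad c=1.8557\ldots,
\]
with $j_{k-2}$ the first positive zero of $J_{k-2}$. Our aim is to remove the restriction on $F$, and to find out again whether an optimal weight exists and how large the optimum is.

\subsection{Earlier work}
Maynard \cite{May} showed that $M_k$ is unbounded, and noted that a maximizer must be an eigenfunction of a certain integral operator. Polymath \cite[\S6]{Pol} found a positive eigenfunction for $k=2$, conjectured that there is one for every $k$, and proved
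\begin{equation}\label{known}
\log k-C\le M_k\le\frac k{k-1}\log k\qquad(k\ge2)
\end{equation}
with an absolute constant $C$. This is the only earlier result on \eqref{Edef} that we use.

The lower bound has recently been made more precise by evaluating the quotient for $F=\prod_i(a+t_i)^{-1}$. Roeling \cite{Roe} obtains $M_k\ge\log k-C_*-o(1)$, where numerically $C_*\approx0.3343$. Lewulis \cite{Lew} gives a lower bound of the shape $\log k-c_1+c_2/\log k+O(k^{-1}\log^4k)$, and reports that $M_k\ge\log k-0.273572+o(1)$. Neither work gives a matching upper bound. For the enlarged problem, \cite[\S6]{Pol} gives $M_{k,\ve}\le\frac k{k-1}\log(2k-1)$ and a variant of this bound. In applications $\ve$ has been chosen by numerical experiment.

\subsection{Results and structure of the paper}
In Section \ref{sec:ref} we pass to operators and dispose of large $\ve$. In Section \ref{sec:exist} we show that \eqref{Edef} always has a maximizer, unique up to a constant factor. For $M_k$ it is positive and analytic on the closed simplex, which proves Polymath's conjecture, and
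\[
0<M_k-M_{k-1}<1/k\qquad(k\ge2)
\]
(Theorem \ref{t:exist}). Section \ref{sec:shape} collects estimates for the maximizer when $k$ is large. In Section \ref{sec:second} we deduce that there are constants $\lambda$ and $\kappa>0$ with
\[
M_k=\log k-\lambda+\frac{\kappa+o(1)}{\log k}
\]
(Theorem \ref{t:second}). In Section \ref{sec:eps} we study the maximizer near the face $|t|=1$, and prove that
\[
M_{k,\ve}=M_k+\bigl(1-2\theta^2+o(1)\bigr)\,\ve\log k\qquad(\ve=k^{\theta-1})
\]
uniformly for $1/k\le\ve<1$ (Theorem \ref{t:eps}). So the optimal $\ve$ and the resulting gain are both $k^{-0.2928\ldots+o(1)}$, the exponent being $1/\sqrt2-1$.

In contrast with \cite{FPR}, we obtain no closed formula for the maximizer, nor for $\lambda$ and $\kappa$. We claim no new numerical bound for prime gaps, and we do not treat supports which require information beyond the Bombieri--Vinogradov theorem, such as those in \cite{Sta}.

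The profile $1/(a+u)$ comes from \cite{May}, and the use of weighted Cauchy--Schwarz inequalities from \cite[Lemma 6.1]{Pol}. Several other ideas are adapted from many-body quantum theory. Lemma \ref{l:ess} is an analogue of the HVZ theorem, and uniqueness follows the usual Perron--Frobenius argument; see \cite[Ch.~XIII]{RS} for both. The bound for $M_k-M_{k-1}$ is a pull-through argument, and Lemmas \ref{l:reg} and \ref{l:apriori} are estimates of Agmon's type. Section \ref{sec:second} uses a form of Bogoliubov's $c$-number substitution, cf.\ \cite{LSY}.

\section{Reformulation and a first estimate}\label{sec:ref}

\subsection{The operator}
Functions on $\R_k(\beta)$ are always extended by zero to $[0,\infty)^k$. On $L^2(\R_k(\beta))$ consider
\[
(T_iF)(t):=\one_{|t^{(i)}|\le\alpha}\int_0^\infty F\,dt_i,\qquad T:=T_1+\dots+T_k .
\]
These operators are bounded, self-adjoint and positive semidefinite, and they preserve nonnegativity. We have $E_k(\alpha,\beta)=\|T\|$. Clearly $E_k$ is nondecreasing in both arguments, and dilation gives $E_k(c\alpha,c\beta)=cE_k(\alpha,\beta)$. In particular
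\begin{equation}\label{trivial}
\alpha M_k\le E_k(\alpha,\beta)\le\beta M_k .
\end{equation}

\subsection{Large enlargements}
Unless $\beta-\alpha$ is small, the lower bound in \eqref{trivial} is the more accurate one.

\begin{proposition}\label{p:large}
Let $\alpha<\beta$, $0<\eta<1$ and $r:=\alpha+\eta(\beta-\alpha)$. Then $E_k(\alpha,\beta)\le r(\log k+O_\eta(1))$.
\end{proposition}

\begin{proof}
Put $h_i:=r-|t^{(i)}|$. Let $w_i:=h_i/k+t_i$ if $t_i\le h_i$, and $w_i:=\eta(h_i/k+t_i)$ otherwise. If $|t^{(i)}|\le\alpha$, then $h_i\ge\eta(\beta-\alpha)$, and so $t_i\le h_i/\eta$ on $\R_k(\beta)$. The Cauchy--Schwarz inequality then gives
\[
\Bigl(\int F\,dt_i\Bigr)^2\le\Bigl(\log(k+1)+\frac1\eta\log\frac1\eta\Bigr)\int F^2w_i\,dt_i .
\]
It remains to sum $w_i$ over the $i$ with $|t^{(i)}|\le\alpha$. If $|t|\le r$, then $t_i\le h_i$ for all $i$, and the sum is at most $r+|t|/k$. If $|t|>r$, then $t_i>h_i$ for all $i$, and the sum is at most $\eta(1+1/k)\beta$. Both bounds are at most $(1+1/k)r$.
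\end{proof}

\section{Existence and analyticity of the maximizer}\label{sec:exist}

\subsection{Existence and uniqueness}
Fix $\alpha,\beta$ and write $E_k=E_k(\alpha,\beta)$. The operator in \cite{FPR} is compact, while $T$ is not if $k\ge2$. The following lemma takes the place of compactness.

\begin{lemma}\label{l:ess}
For $k\ge2$ the essential spectrum of $T$ lies in $[0,E_{k-1}]$.
\end{lemma}

\begin{proof}
Let $W$ be a product of operators $T_i$ in which every index occurs. Extending each integration to $[0,\beta]$, we see that $|WF|\le C_W\int|F|$. Hence $W$ has a bounded kernel and is compact.

Consider the unital $C^*$-algebra generated by the $T_i$ modulo compact operators. Choose an irreducible representation $\varrho$ of it for which $\|\varrho(T)\|$ is the essential norm of $T$. Every vector $v\ne0$ is cyclic. So if $\varrho(T_i)\ne0$, there is a possibly empty product $W$ of the generators with $\varrho(T_iW)v\ne0$. If all $\varrho(T_i)$ were nonzero, repeating this step would give a product containing every index and having a nonzero image, which is impossible. Thus $\varrho(T_i)=0$ for some $i$, and $\|\varrho(T)\|\le\|T-T_i\|$. Fixing $t_i$ shows that $\|T-T_i\|\le E_{k-1}$.
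\end{proof}

\begin{proposition}\label{p:exist}
The number $E_k$ is a simple isolated eigenvalue of $T$. The eigenfunction can be taken nonnegative, symmetric and nonincreasing in each variable. For $k\ge2$ we have $E_k>E_{k-1}$.
\end{proposition}

\begin{proof}
The case $k=1$ is clear. Let $k\ge2$, and let $\ff$ be the normalized eigenfunction in dimension $k-1$. Put $\ff_u:=c^{-(k-1)/2}\ff(\cdot/c)$ with $c=1-u/\alpha$. Since $\ff$ is nonincreasing, it is not zero on $\R_{k-1}(\alpha)$. By continuity of dilations there are $u_0,c_0>0$ such that $\int_{\R_{k-1}(\alpha)}\ff_u\ff\ge c_0$ for $0\le u\le u_0$.

Let $F(\cdot,u):=\ff_u/u$ for $\eta\le u\le u_0$, and $F:=0$ otherwise. This function is supported in $\R_k(\beta)$, and on the slice $t_k=u$ the first $k-1$ terms of \eqref{Edef} have quotient $(1-u/\alpha)E_{k-1}$. Therefore
\[
\langle TF,F\rangle-E_{k-1}\|F\|^2\ge c_0^2\log^2\frac{u_0}\eta-\frac{E_{k-1}}\alpha\log\frac{u_0}\eta ,
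\]
which is positive for small $\eta$. So $E_k>E_{k-1}$, and by Lemma \ref{l:ess} $E_k$ is an isolated eigenvalue.

Now let $F\ge0$ be an eigenfunction for $E_k$. It vanishes a.e.\ outside
\[
\Omega:=\{t:|t|<\beta,\ \min\nolimits_i|t^{(i)}|<\alpha\}.
\]
So for some $i$ and $\eta>0$ it is positive on a subset of $\{|t^{(i)}|<\alpha-k\eta\}$ of positive measure. Apply $E_kF\ge T_jF$ first for $j=i$ and then for the other indices. This shows that $F>0$ a.e.\ on $[0,\eta]^k$. A point of $\Omega$ with $|t^{(j)}|<\alpha$ is reached from every point near enough to the origin by changing the coordinates one at a time, the $j$th last. Hence $k$ further applications give $F>0$ a.e.\ on $\Omega$.

If $F$ is any real eigenfunction for $E_k$, then $|F|$ is also a maximizer, so the positive and negative parts of $F$ lie in the eigenspace. Thus $F$ has a strict constant sign on $\Omega$. Two such functions cannot be orthogonal, so the eigenvalue is simple.

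Finally, $E_k^{-n}T^n\one$ converges in $L^2$ to a nonzero eigenfunction. The operator $T$ preserves the closed cone of nonnegative, symmetric, nonincreasing functions, so the limit lies in this cone.
\end{proof}

\subsection{The case of the simplex}

\begin{theorem}\label{t:exist}
For every $k\ge2$ the supremum $M_k$ is attained, and the maximizers are the nonzero multiples of one symmetric function $F$. This function is real analytic in a neighbourhood of $\R_k(1)$. It satisfies $F>0$ and $TF=M_kF$ at every point of $\R_k(1)$. Moreover
\[
0<M_k-M_{k-1}<1/k .
\]
\end{theorem}

\begin{proof}
For $\alpha=\beta=1$ the function $p_n:=M_k^{-n}T^n\one$ is a polynomial of degree at most $n$. By Proposition \ref{p:exist}, $\|p_n-p_{n-1}\|\ll r^n$ with some $r<1$. Each point of $\R_k(1)$ lies in a nondegenerate closed parallelepiped contained in $\R_k(1)$. Expanding in products of Legendre polynomials, we see that for each $\eta>0$ the parallelepiped has a complex neighbourhood on which every polynomial $p$ of degree at most $n$ is $O((1+\eta)^n\|p\|)$. Choose $\eta$ with $(1+\eta)r<1$. Then $p_n$ converges uniformly in a complex neighbourhood of $\R_k(1)$.

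The limit $F$ is therefore analytic, and satisfies the equation everywhere. It is nonincreasing and a.e.\ positive, so it is positive for $|t|<1$. The equation then gives positivity for $|t|=1$.

Normalize $\|F\|=1$, and put $H:=\int F\,dt_k$ and $\delta:=M_k-M_{k-1}>0$. By symmetry $\|H\|^2=M_k/k$. On the slice $t_k=u$ the equation reads
\[
(M_k-T_1-\dots-T_{k-1})F(\cdot,u)=H\,\one_{\R_{k-1}(1-u)},
\]
and there $T_1+\dots+T_{k-1}$ has norm $(1-u)M_{k-1}$. Hence $\|F(\cdot,u)\|<\|H\|/(\delta+uM_{k-1})$ for $0<u<1$. Squaring and integrating, we get
\[
1<\frac{M_k}k\int_0^1\frac{du}{(\delta+uM_{k-1})^2}=\frac1{k\delta}.\qedhere
\]
\end{proof}

Thus $M_k-\sum_{j\le k}1/j$ decreases, and by \eqref{known} it is bounded. Since $\sum_{j\le k}1/j-\log k$ also decreases to a limit, we obtain the following.

\begin{corollary}\label{c:lambda}
The sequence $\log k-M_k$ increases to a finite limit $\lambda$. In particular, any bound $M_k\ge\log k-C+o(1)$ implies that $M_k>\log k-C$ for every $k$.
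\end{corollary}

\section{The shape of the maximizer for large $k$}\label{sec:shape}

\subsection{Notation}
From now on $k$ is large, $L:=\log k$ and $\Lambda:=\log L$. A quantity is \emph{negligible}, written $\ngl$, if it is $O_N(k^{-N})$ for every $N$. We fix $C_0$ and take
\[
\alpha=1-\sigma,\qquad\beta=1,\qquad 0\le\sigma\le C_0/L .
\]
Constants may depend on $C_0$, but not on $k$ or $\sigma$. By \eqref{known} and \eqref{trivial}, $E:=E_k(1-\sigma,1)=L+O(1)$.

Write $t':=t^{(k)}$. On symmetric functions we have $T=A^*A$, where
\[
(A\Phi)(t'):=\sqrt k\,\one_{|t'|\le\alpha}\int\Phi\,dt_k,\qquad
(A^*\Psi)(t)=\frac{\one_{|t|\le\beta}}{\sqrt k}\sum_{i=1}^k\Psi(t^{(i)})
\]
for symmetric $\Psi$ supported in $\R_{k-1}(\alpha)$. Let $F\ge0$ be the normalized maximizer, and put $G:=AF/\sqrt E$. Then $\|G\|=1$, $A^*G=\sqrt EF$, and $G$ is symmetric and nonincreasing. The measure
\[
d\pi:=\sqrt{k/E}\;F(t)G(t')\,dt
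\]
is a probability measure. It satisfies $\pi(t\in S)=\int_SF^2$ for symmetric sets $S$, and $\pi(t'\in S')=\int_{S'}G^2$. We put
\[
s:=1-|t|,\qquad s':=1-|t'|=s+t_k,\qquad P(x):=\pi(s<x),\qquad Q(x):=\pi(s'<x).
\]
Note that $Q\le P$. Finally, let $\Phi\ge0$ be symmetric, $\Psi\ge0$, and let $w$ be a positive weight on an interval $I$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
k\Bigl(\int_{t_k\in I}\Phi(t)\Psi(t')\,dt\Bigr)^2\le\int\Phi^2\sum_{t_i\in I}w(t_i)\,dt\ \cdot\int_{t_k\in I,\ \Phi(t)\ne0}\frac{\Psi(t')^2}{w(t_k)}\,dt .
\end{equation}

\subsection{The sizes of the coordinates}
We first show that the sum $|t|$ is spread evenly over the logarithmic scales between $1/k$ and $1$. Put
\[
n_\ell(t):=L\Bigl(1-\sum_{t_i\le e^{-\ell}}t_i\Bigr).
\]

\begin{lemma}\label{l:reg}
There is a constant $C_1$ such that, outside a set of negligible $\pi$-measure,
\begin{equation}\label{regular}
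|n_\ell(t)-\ell|\le C_1\sqrt{\Lambda(\ell+\Lambda)}\qquad\text{for all }0\le\ell\le L+\sqrt L .
\end{equation}
\end{lemma}

Points satisfying \eqref{regular} will be called \emph{regular}.

\begin{proof}
Since $n_\ell$ is nondecreasing in $\ell$ and lies in $[0,L]$, it suffices to treat each integer $\ell\in[5\Lambda,L]$. Let $c:=1\pm\sqrt{\Lambda/\ell}$. Take $w(u):=u+1/(kL)$ for $u\le e^{-\ell}$, and $w(u):=cu$ otherwise. Then
\begin{align*}
\sum_iw(t_i)\int_0^1\frac{du}{w(u)}&\le\Bigl(1+\frac{1+(c-1)n_\ell}L\Bigr)\Bigl(L+\Lambda+1+\Bigl(\frac1c-1\Bigr)\ell\Bigr)\\
&\le L+(c-1)(n_\ell-\ell)+O(\Lambda).
\end{align*}
Here we used $(c-1)(1/c-1)\le0$ and $1/c-1\le1-c+2\Lambda/\ell$. Put
\[
S_j:=\{t:\ \mp(n_\ell-\ell)\ge C\sqrt{\Lambda\ell}+jL^{-4}\}.
\]
If $C$ is large, \eqref{CS} shows that $\one_{S_0}T\one_{S_0}$ has norm at most $E-1$ on symmetric functions. Changing one coordinate changes $n_\ell$ by at most $Le^{-\ell}\le L^{-4}$. Hence $E\one_{S_{j+1}}F=\one_{S_{j+1}}T(\one_{S_j}F)$, and so $\|\one_{S_{j+1}}F\|\le(1-1/E)\|\one_{S_j}F\|$. For $j=\lfloor L^4\rfloor$ the norm $\|\one_{S_j}F\|$ is therefore negligible.
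\end{proof}

\begin{lemma}\label{l:thin}
There is a constant $K$ such that every regular point has at least two coordinates larger than $L^{-K}$, and each of the following events has $\pi$-measure at most $xL^K+\ngl$:
\begin{itemize}
\item[(i)] $s$ lies in a given interval of length $x$;
\item[(ii)] the two largest coordinates of $t'$ differ by at most $x$.
\end{itemize}
\end{lemma}

\begin{proof}
For a large constant $K_0$, regular points satisfy $n_{K_0\Lambda}-n_{5\Lambda}\ge1$. Put $u:=L^{-K_0}$. Then the coordinates in $(u,L^{-5}]$ have sum at least $1/L$, so there are at least two of them.

Let $\Phi=F$ in case (i) and $\Phi=G$ in case (ii). Up to a negligible error we may assume that the largest coordinate of the argument of $\Phi$, say $t_i$, exceeds $u$. When the other coordinates are fixed, the event confines $t_i$ to a set of measure at most $x$. On this set $\Phi^2\le\frac2u\int_{u/2}^u\Phi^2dt_i$, by monotonicity. We integrate and sum over $i$. At most $2/u$ coordinates exceed $u/2$, so the result is at most $4x/u^2$. Take $K:=2K_0+1$.
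\end{proof}

\subsection{The distance from the face $|t|=1$}

\begin{lemma}\label{l:apriori}
For fixed $0<\nu<1$ and all $x>0$ we have $P(x)\ll_\nu(xL)^\nu$.
\end{lemma}

\begin{proof}
Let $W:=(s+x)^{-\nu}$ and $h_i:=s+t_i=1-|t^{(i)}|$. Put $v_i:=t_i+(h_i+1/L)/k$, so that $\sum_iv_i\le1+2/L$. Let $w_i:=v_i$ if $t_i\le h_i/2$, and $w_i:=v_i/2$ otherwise. For fixed $t^{(i)}$, the ratio of $W$ to its value at $t_i=0$ lies between $1$ and $(1-t_i/h_i)^{-\nu}$. Applying the Cauchy--Schwarz inequality to both factors, we get
\[
\int F\,dt_i\int FW\,dt_i\le J_i\int F^2Ww_i\,dt_i,
\]
where
\[
J_i:=\int_0^{h_i}\Bigl(1-\frac{t_i}{h_i}\Bigr)^{-\nu}\frac{dt_i}{w_i}\le\log\Bigl(1+\frac{kh_i}{h_i+1/L}\Bigr)+O_\nu(1).
\]
Therefore $E\int F^2W=\langle TF,FW\rangle\le\int F^2WU$, with $U:=\sum_iw_iJ_i\le L+O_\nu(1)$.

Suppose that $s\le\eta/L$, where $\eta>0$ is fixed and $k$ is large. If $t_i\le h_i/2$, then $h_i\le2\eta/L$, and $J_i\le L+\log\eta+O_\nu(1)$. Otherwise $w_iJ_i\le v_i(L/2+O_\nu(1))$. So $U\le L+\log\eta+O_\nu(1)$, which is at most $E-1$ for a small $\eta=\eta(\nu)$. It follows that
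\[
\int_{s\le\eta/L}F^2W\ll_\nu\int_{s>\eta/L}F^2W\ll_\nu L^\nu .
\]
Since $P(x)\le(2x)^\nu\int F^2W$, the lemma follows.
\end{proof}

\section{The term of order $1/\log k$}\label{sec:second}

In this section $\sigma=0$, so $E=M_k$. We build trial functions in other dimensions by keeping the distribution of the large coordinates under $F^2$ and replacing the small coordinates. Put
\[
\Delta:=L^{-K-20},\qquad x:=\Delta^3,\qquad\mu(t):=\sum_{t_i\le x}t_i ,
\]
and call a coordinate \emph{large} if it exceeds $x$.

\subsection{Removing the small coordinates}
Let $\mathcal F$ be the space of symmetric square-integrable functions on the disjoint union of the sets $(x,1]^n$, $0\le n\le1/x$. The measure on the $n$th set is Lebesgue measure divided by $n!$. On $\mathcal F$ define the bounded operator $(\ann f)(\omega):=\int_x^1f(\omega,u)\,du$, where $f$ is taken to be zero for $n>1/x$. If $\Phi$ is a symmetric function of $j$ variables, supported where the large coordinates have sum at most $1$, put
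\[
\Phi^\flat(\omega):=\Bigl(\frac{j!}{(j-n)!}\int_{[0,x]^{j-n}}\Phi(\omega,v)^2dv\Bigr)^{1/2}\qquad(\omega\in(x,1]^n).
\]
Then $\|\Phi^\flat\|=\|\Phi\|$ and $\langle\Phi,\Psi\rangle\le\langle\Phi^\flat,\Psi^\flat\rangle$.

\begin{lemma}\label{l:remove}
There are numbers $m$ and $\rho=1/(L+O(\Lambda))$ with $m=\rho(\log(kx/\rho)-1)$, and nonnegative unit vectors $f,g\in\mathcal F$, with the following properties. The function $f$ is supported in $|\omega|\le1-m$, and, with $z_j:=\sqrt\rho\log(jx/\rho)$,
\[
\langle(\ann+z_k)f,g\rangle\ge\sqrt{M_k}-O(\Delta\sqrt L),\qquad\|f-g\|\gg1/L .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:apriori} we can choose $y\asymp1/L$ with $P(y)\le1/2$. The function $A(F\one_{s<y})$ equals $\sqrt EG$ where $s'<y$, and its inner product with $G$ is $\sqrt EP(y)$. Since $F\one_{s\ge y}$ is supported in $\R_k(1-y)$, we get
\[
E\bigl(1-2P(y)+Q(y)\bigr)\le\|A(F\one_{s\ge y})\|^2\le(1-y)E\bigl(1-P(y)\bigr).
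\]
Hence $P(y)-Q(y)\ge y(1-P(y))\ge y/2$.

For real $m$ put $F_m:=F\one_{m\le\mu\le m+\Delta}$ and $G_m:=G\one_{m-x\le\mu\le m+\Delta}$. As $0\le\mu(t)-\mu(t')\le x$, we have
\[
\langle AF_m,G_m\rangle=\sqrt E\,\|F_m\|^2,\qquad\|F_m\|\le\|G_m\| .
\]
Also $\int\|F_m\|^2dm=\Delta$ and $\int\|G_m\|^2dm=\Delta+x$. Let $S_m$ be the condition that the large coordinates have sum greater than $1-m-y+x$. On the support of $F_m$ it is implied by $s<y-2\Delta$, and on the support of $G_m$ it implies $s'<y$. Put $D_m:=\int_{S_m}F_m^2-\int_{S_m}G_m^2$. By Lemma \ref{l:thin}(i),
\[
\int D_m\,dm\ge\Delta P(y-2\Delta)-(\Delta+x)Q(y)\ge\Delta y/3 .
\]
We have $D_m\le\|F_m\|^2$, and regular points have $\mu=1+O(\Lambda/L)$. So restricting the integral to $m=1+O(\Lambda/L)$ loses only a negligible amount. Comparing integrals, we find such an $m$ with
\[
D_m>\frac y4\|F_m\|^2+\frac1\Delta\bigl(\|G_m\|^2-\|F_m\|^2\bigr).
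\]
In particular $F_m\ne0$ and $\|G_m\|^2\le(1+\Delta)\|F_m\|^2$. Put $f:=F_m^\flat/\|F_m\|$ and $g:=G_m^\flat/\|G_m\|$. Then $f$ has the required support. Moreover $\int_{S_m}(f^2-g^2)\ge y/4$, so $\|f-g\|\ge y/8$.

Choose $\rho\in[1/(2L),2/L]$ with $m=\rho(\log(kx/\rho)-1)$; then $\rho=1/(L+O(\Lambda))$. Split the integral defining $AF_m$ at $x$. Apply Minkowski's inequality to the part $t_k>x$, and the Cauchy--Schwarz inequality with weight $\rho/k+t_k$ to the part $t_k\le x$. By symmetry in the small coordinates this gives
\[
(AF_m)^\flat\le(\ann+z)F_m^\flat,\qquad z^2:=(\rho+m+\Delta)\log(1+kx/\rho)=z_k^2+O(\Delta L).
\]
Hence $\langle(\ann+z)f,g\rangle\ge\sqrt{E/(1+\Delta)}$, and $z=z_k+O(\Delta\sqrt L)$.
\end{proof}

\subsection{Inserting new small coordinates}

\begin{lemma}\label{l:insert}
Let $k^{1/2}\le j\le k^2$ and $h:=\log(j/k)$. In the notation of Lemma \ref{l:remove},
\[
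\|(\ann+z_j)f\|^2\le(1+\rho h)M_j+O(\Delta L).
\]
\end{lemma}

\begin{proof}
Let $a:=\rho/j$ and $\psi(u):=\sqrt{a(1+a/x)}/(a+u)$ on $[0,x]$, so that $\int\psi^2=1$. Define a symmetric function on $[0,1]^j$ by
\[
\Phi(\omega,v):=\sqrt{(j-n)!/j!}\;f(\omega)\prod_i\psi(v_i)\qquad(\omega\in(x,1]^n,\ v\in[0,x]^{j-n}).
\]
Let $A_0\Phi:=\sqrt j\int_0^1\Phi\,dt_j$. Then $\|\Phi\|=1$, and since $n\le1/x$,
\[
(A_0\Phi)^\flat=\ann f+\sqrt{j-n}\Bigl(\int\psi\Bigr)f=\bigl(\ann+z_j+O(k^{-1/3})\bigr)f .
\]
Under the density $\Phi^2$, and given the large coordinates, $\mu$ is a sum of at most $j$ independent variables with values in $[0,x]$. Its mean is at most
\[
j\int u\psi(u)^2du=m+\rho h+O(k^{-1/3}),
\]
and so its variance is $O(x)$. By Bernstein's inequality, the event $\mu>m+\rho h+\Delta$ has probability at most $\exp(-c\Delta^2/x)$ with a constant $c>0$, which is negligible. As $\|A_0\|\le\sqrt j$, restricting $\Phi$ to $\R_j(1+\rho h+\Delta)$ changes $A_0\Phi$ negligibly. Hence $\|A_0\Phi\|^2\le(1+\rho h+\Delta)M_j+\ngl$.
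\end{proof}

\subsection{Comparing different dimensions}
Put $e_k:=M_k-\log k+\lambda$, so that $e_k\to0$ by Corollary \ref{c:lambda}. The two lemmas show that $e_k$ is almost a convex function of $1/\log k$.

\begin{proposition}\label{p:convex}
For every large $k$ there is a number $b_k\gg1$ such that, for $k^{1/2}\le j\le k^2$,
\begin{equation}\label{support}
e_j\ge e_k+b_k\bigl(1+O(\Lambda/L)\bigr)\Bigl(\frac1{\log j}-\frac1{\log k}\Bigr)-O(L^{-3}).
\end{equation}
\end{proposition}

\begin{proof}
Let $\ff:=\sqrt\rho\,(\ann+z_k)f$ and $b_k:=L^2\|\ff-f\|^2$. Lemma \ref{l:remove} and the case $j=k$ of Lemma \ref{l:insert} give
\[
\|\ff\|^2=\rho M_k+O(\Delta),\qquad\|\ff-\sqrt{\rho M_k}\,g\|^2=O(\Delta).
\]
Since $f$ and $g$ are nonnegative unit vectors, the distance from $f$ to any multiple of $g$ is at least $\|f-g\|/\sqrt2$. Thus $b_k\gg1$. Next,
\[
\rho\|(\ann+z_j)f\|^2=\|\ff+\rho hf\|^2=(1+\rho h)\bigl(\|\ff\|^2+\rho h\bigr)-\rho h\|\ff-f\|^2 .
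\]
We have $1+\rho h=(1+O(\Lambda/L))(\log j)/L\ge1/3$. So Lemma \ref{l:insert} yields
\[
M_j\ge M_k+h-\frac{b_kh}{L^2(1+\rho h)}-O(\Delta L),
\]
and \eqref{support} follows.
\end{proof}

\begin{theorem}\label{t:second}
There is a constant $\kappa$ with $0<\kappa<\infty$ such that
\[
M_k=\log k-\lambda+\frac{\kappa+o(1)}{\log k}\qquad(k\to\infty).
\]
\end{theorem}

\begin{proof}
Let $k_r:=2^{2^r}$, $u_r:=1/\log k_r$ and $d_r:=(e_{k_r}-e_{k_{r+1}})/(u_r-u_{r+1})$. Apply \eqref{support} with $k=k_r$ and $j=k_{r\pm1}$. As $b_{k_r}\gg1$, we obtain
\[
d_r\le\bigl(1+O(r2^{-r})\bigr)b_{k_r},\qquad b_{k_r}\le\bigl(1+O(r2^{-r})\bigr)d_{r-1}.
\]
So for large $r$ the sequence $d_r$ is bounded away from zero, and it decreases up to factors whose product converges. Hence $d_r$ and $b_{k_r}$ have a common limit $\kappa\in(0,\infty)$. Summation gives $e_{k_r}=(\kappa+o(1))u_r$.

Now let $k_r<k<k_{r+1}$. The inequality \eqref{support} based at $k_r$ gives $e_k\ge(\kappa+o(1))/\log k$. For the opposite inequality use \eqref{support} based at $k$, with $j=k_{r+1}$ if $b_k\le\kappa$, and with $j=k_r$ if $b_k>\kappa$.
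\end{proof}

\section{The gain from the enlarged simplex}\label{sec:eps}

We return to general $0\le\sigma\le C_0/L$, and $x$ is again a free variable. We write
\[
\ell:=\log(1/x),\qquad\theta:=1-\ell/L,\qquad Z:=L^{2K+2},
\]
so that $x=k^{\theta-1}$. Our goal is to prove, in essence, that $Q(x)\le\theta^2P(x)$ and $P(x)-Q(x)\le x$. These two inequalities lead to both the upper and the lower bound for $M_{k,\ve}$.

\subsection{Two inequalities for the boundary layer}

\begin{lemma}\label{l:block}
Let $0\le\ell_1<\ell_2\le L+\sqrt L$, $I:=(e^{-\ell_2},e^{-\ell_1}]$ and $q:=\sup_{y\in x+I}Q(y)/y$. Then
\[
\pi(s<x,\ t_k\in I)\le\frac{\ell_2-\ell_1+O\bigl(\sqrt{\Lambda(\ell_2+\Lambda)}\bigr)}L\sqrt{q\,xP(x)}+\ngl .
\]
\end{lemma}

\begin{proof}
Apply \eqref{CS} with $w(u)=u$, $\Psi=G$, and $\Phi$ the restriction of $F$ to the regular points with $s<x$. In the first factor $\sum_{t_i\in I}t_i=(n_{\ell_2}-n_{\ell_1})/L$, which is estimated by \eqref{regular}. The second factor is at most
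\begin{align*}
\int_I\frac{Q(u+x)-Q(u)}u\,du&=\int_{x+I}\frac{Q(y)}y\,dy-\int_I\frac{Q(y)}y\,dy+x\int_I\frac{Q(u+x)}{u+x}\frac{du}u\\
&\le qx(1+\ell_2-\ell_1),
\end{align*}
because $(x+I)\setminus I$ has measure at most $x$. It remains to recall that $E=L+O(1)$.
\end{proof}

\begin{lemma}\label{l:two}
Let $1/k\le x\le(2Z)^{-2}$ and $p^*:=\sup_{x\le y\le2xZ}P(y)/y$. Then
\begin{align}
Q(x)&\le\bigl(\theta^2+O(\sqrt{\Lambda\ell}/L)\bigr)P(x)+\ngl,\label{ratio}\\
P(x)-Q(x)&\le x\bigl(1+O(1/L)+O(p^*\sqrt{\Lambda\ell}/L)\bigr).\label{flux}
\end{align}
\end{lemma}

\begin{proof}
Write $P=P(x)$ and $Q=Q(x)$. Apply \eqref{CS} with the same $\Phi$ as in the last proof, and with $\Psi=G\one_{s'<x}$, $I=[0,x]$, $w(u)=u+1/(kL)$. Since $s'<x$ implies $s<x$ and $t_k<x$, we get
\[
Q\le\bigl(\theta+O(\sqrt{\Lambda\ell}/L)\bigr)\sqrt{PQ}+\ngl .
\]
This gives \eqref{ratio}.

For \eqref{flux} we attach a copy of the layer $s<x$ to the outside of the simplex. In any dimension, let $\tau$ be the map adding $x$ to the largest coordinate. Apart from null sets, $\tau$ is a measure-preserving bijection onto the set where the two largest coordinates differ by more than $x$. Define $\xi$ by $\xi\circ\tau=F\one_{s<x}$, with $\xi=0$ off the image of $\tau$. Then $\xi$ is symmetric, it is supported in $1<|t|\le1+x$, and $\|\xi\|^2=P$. Let $A'$ be the operator $A$ for the pair $(1-\sigma+x,1+x)$. We have $A'F\ge\sqrt EG$. So, by monotonicity and homogeneity of $E_k$,
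\begin{equation}\label{glue}
\|\sqrt EG+A'\xi\|^2\le\|A'(F+\xi)\|^2\le\Bigl(1+\frac x{1-\sigma}\Bigr)E(1+P).
\end{equation}

We expand the left side. If $s'<x$ and some coordinate of $t'$ exceeds $x$, then $\tau(t',u)=(\tau t',u)$ for $0\le u\le s'$, and hence $(A'\xi)(\tau t')\ge\sqrt EG(t')$. By Lemmas \ref{l:reg} and \ref{l:thin},
\[
\|A'\xi\|^2\ge EQ-\ngl .
\]
Next, $(\tau t)'$ is either $t'$ or $\tau(t')$, so $G((\tau t)')\ge G(\tau(t'))$. Put $D:=G\one_{s'\ge x}-G\circ\tau$, which is nonnegative by monotonicity. Since $\pi(s<x\le s')=P-Q$, we obtain
\[
\langle G,A'\xi\rangle\ge\sqrt E\,(P-Q-R),\qquad R:=\sqrt{k/E}\int_{s<x}F(t)D(t')\,dt .
\]
Lemma \ref{l:thin}(i) gives $P\ll xL^K\ll1/L$. Thus \eqref{glue} becomes
\[
P-Q\le x(1+O(1/L))+2R .
\]

We split $R$ according to the size of $t_k$. In the first two ranges we use $D\le G\one_{s'\ge x}$. The range $t_k\le x/Z$ contributes at most $\pi(x-x/Z\le s<x)\ll x/L$, by Lemma \ref{l:thin}(i). The range $x/Z<t_k\le xZ$ contributes $O(xp^*\sqrt{\Lambda\ell}/L)+\ngl$, by Lemma \ref{l:block}. For the range $t_k>xZ$ we note that, by Lemma \ref{l:thin}(ii),
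\[
\|D\|^2\le\|G\|^2-\|G\circ\tau\|^2\ll xL^K .
\]
For fixed $t'$ the condition $0\le s<x$ confines $t_k$ to an interval of length $x$. So \eqref{CS} with $w(u)=u$ bounds this contribution by $\sqrt{P/Z}\,\|D\|\ll x/L$.
\end{proof}

\subsection{The profile of the boundary layer}

\begin{proposition}\label{p:profile}
For $1/k\le x\le1$ we have
\begin{equation}\label{crude}
P(x)\ll xB(\ell),\qquad B(\ell):=\frac L{\ell+1}+\frac{L^{3/2}}{(\ell+1)^2}.
\end{equation}
For fixed $\eta>0$ we have, uniformly for $0\le\theta\le1-\eta$,
\begin{equation}\label{sharp}
P(x)-Q(x)\le(1+o(1))x,\qquad Q(x)\le\Bigl(\frac{\theta^2}{1-\theta^2}+o(1)\Bigr)x .
\end{equation}
\end{proposition}

\begin{proof}
Let $N$ be the supremum of $P(x)/(xB(\ell))$ over $1/k\le x\le1$; it is finite. Let $K_1\ge4K+5$ be a constant, and suppose that $\ell\ge K_1\Lambda$. Since $1-\theta^2\ge\ell/L$, Lemma \ref{l:two} gives
\[
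P(x)/x\le2L/\ell+C\sqrt{\Lambda/\ell}\;p^*,
\]
with $C$ independent of $K_1$. As $2xZ\le\sqrt x$, we have $p^*\le NB(\ell/2)\le4NB(\ell)$. Fixing $K_1$ large enough, we get $P(x)/(xB(\ell))\le3+N/2$.

For $\ell\le K_1\Lambda$, Lemma \ref{l:apriori} with $\nu=1-1/(4K_1)$ gives $P(x)/x\ll L^{5/4}=o(B(\ell))$. Hence $N\le3+N/2$, which proves \eqref{crude}.

If $\theta\le1-\eta$, then \eqref{crude} gives $p^*\ll_\eta1$. Now \eqref{sharp} follows from Lemma \ref{l:two}.
\end{proof}

\subsection{Solving the enlarged problem}

\begin{proposition}\label{p:loss}
Uniformly for $1/k\le x\le C_0/L$,
\[
E_k(1-x,1)=M_k\bigl(1-(\theta^2+o(1))x\bigr).
\]
\end{proposition}

\begin{proof}
Fix a small $\eta>0$. It suffices to prove the formula with an additional error $O(\sqrt\eta)$ next to $\theta^2$.

\medskip\noindent\emph{The lower bound.} For $\theta>1-\eta$ use \eqref{trivial}. For $\theta\le1-\eta$ take $\sigma=0$, and write $P=P(x)$, $Q=Q(x)$. The function $A^*(G\one_{s'<x})$ is supported in $s<x$, and its inner product with $F$ is $\sqrt{M_k}\,Q$. So its squared norm is at least $M_kQ^2/P$. Therefore
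\[
E_k(1-x,1)\ge\frac{\|A^*(G\one_{s'\ge x})\|^2}{\|G\one_{s'\ge x}\|^2}\ge M_k\frac{1-2Q+Q^2/P}{1-Q}=M_k\Bigl(1-\frac{Q(P-Q)}{P(1-Q)}\Bigr).
\]
With $J=P-Q$, the expression $QJ/(Q+J)$ increases in both $Q$ and $J$. By \eqref{sharp} it is at most $(\theta^2+o(1))x$, and $Q=o(1)$.

\medskip\noindent\emph{The upper bound.} Now take $\sigma=x$. We have
\[
(1-x)M_k=E_k(1-x,1-x)\ge\|\one_{s\ge x}A^*G\|^2=E(1-P(x)).
\]
So it is enough to show that
\begin{equation}\label{outer}
P(x)\le\bigl(1-\theta^2+O(\sqrt\eta)+o(1)\bigr)x .
\end{equation}
We have $s'\ge x$ almost surely. Hence $\pi(s<x,\ t_k\le x/Z)=o(x)$, by Lemma \ref{l:thin}(i). The remaining values of $\log(1/t_k)$ lie in $[0,\ell^*]$, where $\ell^*:=\ell+\log Z$. We cut this interval into blocks $[\ell_1,\ell_2]$ and apply Lemma \ref{l:block} to each of them.

Below $\min(\eta L,\ell^*)$ we use the cut points $0,\Lambda,2\Lambda,4\Lambda,\dots$. Since $x\ll1/L$, we have $\ell\gg\ell^*\ge\ell_1$. So \eqref{crude} gives $q\ll B(\ell_1)$; for $y>1$ we use $Q(y)/y\le1$. The coefficients of $\sqrt{xP(x)}$ from these blocks add up to
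\[
\ll\sum\frac{\ell_1+\Lambda}L\sqrt{B(\ell_1)}\ll\sqrt\eta+\Lambda L^{-1/4}.
\]

If $\ell^*>\eta L$, we cut $[\eta L,\ell^*]$ into $O(L^{1/4})$ blocks of length at most $L^{3/4}$. The numbers $y\in x+I$ satisfy $1/k\le y\le2Ze^{-\ell_1}$. So \eqref{sharp} gives $q\le u^2/(1-u^2)+o(1)$, where $u=\max(0,1-\ell_1/L)$. Up to $o(1)$, the resulting coefficients form a Riemann sum, and their total is at most
\[
\int_\theta^1\frac{u\,du}{\sqrt{1-u^2}}+o(1)=\sqrt{1-\theta^2}+o(1).
\]
Altogether
\[
P(x)\le\bigl(\sqrt{1-\theta^2}+O(\sqrt\eta)+o(1)\bigr)\sqrt{xP(x)}+o(x),
\]
and \eqref{outer} follows.
\end{proof}

\begin{theorem}\label{t:eps}
As $k\to\infty$, uniformly for $0\le\theta<1$ and $\ve=k^{\theta-1}$,
\begin{equation}\label{main}
M_{k,\ve}=M_k+\bigl(1-2\theta^2+o(1)\bigr)\,\ve\log k .
\end{equation}
Consequently
\[
\sup_{0\le\ve<1}M_{k,\ve}=M_k+k^{1/\sqrt2-1+o(1)}=\log k-\lambda+\frac{\kappa+o(1)}{\log k}.
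\]
Every $\ve$ which achieves at least half of the largest possible gain over $M_k$ is of size $k^{1/\sqrt2-1+o(1)}$.
\end{theorem}

\begin{proof}
We have $M_{k,\ve}=(1+\ve)E_k(1-x,1)$ with $x=2\ve/(1+\ve)=k^{\theta-1+o(1)}$. For $\ve\le C_0/(2L)$, formula \eqref{main} therefore follows from Proposition \ref{p:loss}. For $\ve>C_0/(2L)$ we have $\theta=1+o(1)$, and \eqref{trivial} and Proposition \ref{p:large} give
\[
(1-\ve)M_k\le M_{k,\ve}\le(1-\ve+2\eta\ve)(L+O_\eta(1)).
\]
Thus $M_{k,\ve}-M_k=-\ve L\bigl(1+O(\eta)+O_\eta(1/C_0)+o(1)\bigr)$, where the implied constants do not depend on $C_0$. Choosing first $\eta$ small and then $C_0$ large proves \eqref{main}.

For fixed $\eta>0$ and large $k$, the gain in \eqref{main} is negative for $\theta\ge1/\sqrt2+\eta$, and it is $\gg_\eta\ve L$ for $\theta=1/\sqrt2-\eta$. By \eqref{trivial} it is at most $\ve M_k$ for every $\ve$, including $\ve<1/k$. The remaining assertions follow.
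\end{proof}

\begin{thebibliography}{9}

\bibitem{FPR} B. Farkas, J. Pintz and Sz. R\'ev\'esz, \emph{On the optimal weight function in the Goldston--Pintz--Y\i ld\i r\i m method for finding small gaps between consecutive primes}, arXiv:1306.2133.

\bibitem{Lew} P. Lewulis, \emph{Clusters of primes revisited}, arXiv:2610.41113.

\bibitem{LSY} E. H. Lieb, R. Seiringer and J. Yngvason, \emph{Justification of $c$-number substitutions in bosonic Hamiltonians}, Phys. Rev. Lett. \textbf{94} (2005), 080401.

\bibitem{May} J. Maynard, \emph{Small gaps between primes}, Ann. of Math. (2) \textbf{181} (2015), 383--413.

\bibitem{Pol} D. H. J. Polymath, \emph{Variants of the Selberg sieve, and bounded intervals containing many primes}, Res. Math. Sci. \textbf{1} (2014), Art. 12. Numbering as in arXiv:1407.4897.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.

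\bibitem{Roe} M. P. Roeling, \emph{NeuralCert: certified computational discovery of extremal mathematical constructions}, arXiv:2609.30296.

\bibitem{Sta} J. Stadlmann, \emph{Bounded gaps between primes}, arXiv:2608.31126.

\end{thebibliography}

\end{document}
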